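\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thr}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{de}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title{Monotone Normality, Martin's Axiom\\ and Box Products of Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunen proved from $\CH$ that a countable box product of compact spaces is paracompact if the factors are scattered, or have weight at most $\om_1$. Martin's Axiom suffices in neither case. Under $\PFA$, and in a ccc extension of $L$ satisfying $\MA$, the box product $\square (2^{\om_1})^\om$ is not normal, and nor is $\square X^\om$ for a certain compact scattered $X$ of finite height.

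If $\nabla(\om_1+1)^\om$ is monotonically normal then all countable box products of compact scattered spaces are paracompact. Hence they are paracompact under $\dd=\om_1$. They are also paracompact after adding uncountably many Cohen reals. Under $\bb=\dd$ or $\dd=\cc$ they are $D$-spaces.
\end{abstract}

\section{Introduction}

Given spaces $X_n$, for $n$ in $\om$, their \emph{box product}, $\square_n X_n$, is the set $\prod_n X_n$ topologized by declaring every product of open sets to be open. Identifying sequences which eventually agree gives the \emph{nabla product}, $\nabla_n X_n$. (Spaces are Tychonoff, and all box products here have countably many factors.)

Kunen \cite{Ku} showed in 1978 that, under $\CH$, a box product of compact spaces is paracompact when the factors are (a) first countable, (b) scattered, or (c) of weight at most $\om_1$. In case (a), Martin's Axiom will do in place of $\CH$, and Roitman \cite{R79} reduced the hypothesis to $\dd=\cc$. \emph{Does $\MA$ suffice in cases (b) and (c)? Is $\CH$ needed in case (b)?} To our knowledge these questions have stayed open. For (c), Williams \cite{W84} weakened $\CH$ to $\dd=\om_1$, while van Douwen \cite{vD} proved in $\ZFC$ that $\square(2^{\om_2})^\om$ is not normal. For (b), the results we know of beyond $\CH$ concern special factors, such as ordinals \cite{W77,YW} and one-point compactifications of discrete spaces \cite{R14}. The lack of counterexamples to set against the consistent theorems is remarked on in \cite{R10} and \cite{BG2}.

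We answer both questions in the negative. Our starting point is the work of Barriga-Acosta and Gartside \cite{BG}. Their idea is to reach paracompactness of a box product by way of \emph{monotone} normality of the nabla product, and to analyze the latter through one neighborhood assignment, $x\mapsto{\downarrow}x$, coming from a partial order for which basic neighborhoods are convex. They also test a nabla power by multiplying it with a one-point Lindel\"ofication which it contains.

As they show, nabla powers of large scattered compacta need not even be hereditarily normal. Nevertheless, in Section~\ref{S:pos} we prove that monotone normality of one space is enough for the whole class: if $\nabla(\om_1+1)^\om$ is monotonically normal, then every box product of compact scattered spaces is paracompact (Proposition~\ref{P:MN} and Theorem~\ref{T:pos}). So (b) holds when $\dd=\om_1$, and the same proof applies in Cohen extensions. The method also shows that these box products are $D$-spaces if $\bb=\dd$ or $\dd=\cc$ (Theorem~\ref{T:D}). Whether they are $D$-spaces under $\CH$ is Question~1(b) of \cite{BG2}.

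Under $\MA+\neg\CH$ nabla products of metrizable spaces are monotonically normal, but $\nabla(\om_1+1)^\om$ is not \cite{BG}. This suggests where to look for counterexamples. In Section~\ref{S:Gamma} we isolate a combinatorial principle, $\Gamma$. It follows from $\PFA$, and is consistent with $\MA+\cc=\om_2$ without large cardinals (Theorem~\ref{T:Gamma}). In Section~\ref{S:neg} we show that $\Gamma$ refutes (b), and that $\Gamma+\MA+\neg\CH$ refutes (c). In both cases it is normality which fails (Theorems~\ref{T:scat} and~\ref{T:cube}). We finish with the questions that we could not decide.

\section{Preliminaries}

\subsection{Box and Nabla Products}

As usual $\bb$ and $\dd$ are the bounding and dominating numbers. We use the same letter for a sequence and for its class in the nabla product. Write $X_\delta$ for $X$ with the topology generated by its $G_\delta$ sets. The one-point compactification of a discrete set of size $\kappa$ is $A(\kappa)$, and $L(\kappa)=A(\kappa)_\delta$. The non-isolated point of $L(\kappa)$, for uncountable $\kappa$, is denoted $*$. Its neighborhoods are co-countable. We need the following known facts.

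\begin{itemize}
\item[(N1)] For compact $X_n$, the map $\square_nX_n\to\nabla_nX_n$ is closed, and $\square_nX_n$ is paracompact if and only if $\nabla_nX_n$ is \cite{Ku}. In particular, if $\nabla_nX_n$ is not normal then neither is $\square_nX_n$.
\item[(N2)] Nabla products are $P$-spaces, that is, their $G_\delta$ sets are open. If the factors are first countable, then intersections of fewer than $\bb$ open sets are open, and sets of size less than $\dd$ are closed (see \cite[Section~2.2 and Lemma~9]{BG}).
\item[(N3)] $\nabla X^\om$ is homeomorphic to each of its finite powers. If $C$ is closed in $X$ then $\nabla C^\om$ and $C_\delta$ embed as closed subspaces of $\nabla X^\om$ (for the latter see \cite[Lemma~4.4]{W84}).
\item[(N4)] A monotonically normal nabla product of metrizable spaces is hereditarily paracompact \cite[Theorem~8]{BG}. If $\bb=\dd$ or $\dd=\cc$, then nabla products of separable metrizable spaces are monotonically normal \cite[Section~7]{BG}.
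\end{itemize}

Here \emph{monotonically normal} means that there is an operator $G$, defined for $x$ in $U$ with $U$ open, such that $G(x,U)$ is open, $x\in G(x,U)\sub U$, and $G(x,U)$ meets $G(y,V)$ only if $x\in V$ or $y\in U$. A \emph{neighbornet} assigns to each point an open neighborhood of it.

Countably many compact scattered spaces are all closed subspaces of a single one, the one-point compactification of their sum. So in the positive results we need only consider powers.

\subsection{Approximating Points}\label{S:approx}

Fix a non-empty compact scattered space $X$, and abbreviate $\nabla X^\om$ to $\nabla$. A \emph{clopen box} is a set $\nabla_nU_n$, given with a specific sequence of clopen \emph{sides} $U_n\sub X$. Clopen boxes form a base for $\nabla$. Well-order $X$ so that Cantor--Bendixson rank does not decrease. Initial segments are then open, so by compactness every non-empty closed set has a maximum.

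By an \emph{algebra} we mean a countable Boolean algebra $\A$ of clopen subsets of $X$. Identify points of $X$ not separated by $\A$, and call the quotient $Y_\A$. It is compact, metrizable and scattered, hence countable. Let $Z_\A=\nabla (Y_\A)^\om$, and let $\pi_\A:\nabla\to Z_\A$ be the induced continuous map. For $x$ in $\nabla$ define $x^\A$ by taking $x^\A(n)$ to be the maximum of the $\A$-class of $x(n)$. Then $x^\A$ depends only on $\pi_\A(x)$, and $\pi_\A(x^\A)=\pi_\A(x)$.

The next lemma is a form of the rank argument in \cite{Ku}.

\begin{lemma}\label{L:stab}
Let $(\A_\alpha)_{\alpha<\om_1}$ be an increasing sequence of algebras, and $x\in\nabla$. Then for some $\alpha$ the map $\pi_{\A_{\alpha+1}}$ has the same value at $x$ and at $x^{\A_\alpha}$.
\end{lemma}
\begin{proof}
Fix a representative of $x$. For each $n$ the sequence $(x^{\A_\alpha}(n))_\alpha$ is non-increasing in a well-order, so is eventually constant. Hence $x^{\A_\alpha}=x^{\A_{\alpha+1}}$ for some $\alpha<\om_1$, and this $\alpha$ works.
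\end{proof}

Now let $V$ be a function, perhaps only partially defined, which assigns to points $p$ of $\nabla$ clopen boxes $V(p)$ containing $p$. The \emph{$V$-approximations} of a point $x$ are $x^\alpha=x^{\A_\alpha(x)}$, for countable $\alpha$, where the algebras are built as follows. Start with $\A_0(x)=\{\emptyset,X\}$, and take unions at limits. If $V(x^\alpha)$ is defined, then its sides together with $\A_\alpha(x)$ generate $\A_{\alpha+1}(x)$. If it is not defined, the construction stops. Write $\pi^x_\alpha$ for $\pi_{\A_\alpha(x)}$.

\begin{lemma}\label{L:approx}
(1) If the construction never stops, then $x\in V(x^\alpha)$ for some $\alpha<\om_1$.

(2) Suppose $\A_\alpha(x)$ is defined, and $\pi^x_\beta(y)=\pi^x_\beta(x)$ for all $\beta<\alpha$. Then $\A_\beta(y)=\A_\beta(x)$ for $\beta\le\alpha$, and $y^\beta=x^\beta$ for $\beta<\alpha$.

(3) If $p=x^\alpha$, then $p^\alpha=p$, and for all $\beta\le\alpha$ we have $\A_\beta(p)=\A_\beta(x)$ and $\pi^x_\beta(p)=\pi^x_\beta(x)$.
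\end{lemma}
\begin{proof}
For (1) take $\alpha$ from Lemma~\ref{L:stab}. The box $V(x^\alpha)$ contains $x^\alpha$ and has sides in $\A_{\alpha+1}(x)$, so it contains $x$. Claim (2) follows by induction on $\beta$, since $y^\A$ depends only on $\pi_\A(y)$. For (3), $\pi^x_\alpha$ agrees at $p$ and $x$, hence so does every earlier $\pi^x_\beta$. Now apply (2).
\end{proof}

\section{Box Products of Scattered Compacta}\label{S:pos}

\subsection{Monotone Normality and the Principle \texorpdfstring{$\Delta^+$}{Delta+}}

Call a subset $B$ of a space \emph{strongly discrete} if its points $z$ have open neighborhoods $S(z)$ such that every point of the space has a neighborhood meeting $S(z)$ for at most one $z$ in $B$.

\begin{de}
$\Delta^+$ asserts that, for each countable compact $Y$, the space $\nabla Y^\om$ is the union of an increasing $\om_1$-sequence of strongly discrete sets.
\end{de}

In \cite{BG} a monotone normality operator is used to \emph{halve} the neighbornet $z\mapsto{\downarrow}z$, so that two points whose chosen neighborhoods meet are comparable. An extra factor $L(\om_1)$ lets us dictate which of the two is the larger. This device is the $\om_1$ version of one due to Heath, Lutzer and Zenor \cite{HLZ}.

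\begin{prop}\label{P:MN}
If $\nabla(\om_1+1)^\om$ is monotonically normal then $\Delta^+$ holds.
\end{prop}
\begin{proof}
A non-empty countable compact space is homeomorphic to a countable successor ordinal, so let $Z=\nabla(\alpha+1)^\om$ with $\alpha<\om_1$. Order $Z$ by eventual domination. Then ${\downarrow}z=\nabla_n[0,z(n)]$ is open. Let $L=L(\om_1)=\om_1\cup\{*\}$. As $L$ embeds in $(\om_1+1)_\delta$, by (N3) the product $Z\times L$ embeds in $\nabla(\om_1+1)^\om$. Monotone normality is hereditary, so $Z\times L$ has a monotone normality operator $G$. For $\xi<\om_1$ set
\[
B_\xi=\{z\in Z: (z,\eta)\in G((z,*),{\downarrow}z\times L)\text{ whenever }\xi\le\eta<\om_1\}.
\]
These sets increase, and they cover $Z$.

Fix $\xi$ and $y\in Z$. Let $O$ be the neighborhood of $y$ for which $O\times\{\xi\}=G((y,\xi),{\downarrow}y\times\{\xi\})$. Suppose $z\in O\cap B_\xi$. Then $(z,\xi)$ lies both in this last set and in $G((z,*),{\downarrow}z\times L)$. Since $(z,*)$ is not in ${\downarrow}y\times\{\xi\}$, we must have $y\in{\downarrow}z$. But also $z\in O\sub{\downarrow}y$, so $z=y$. Thus $B_\xi$ is closed and discrete. By (N4), $Z$ is paracompact, and so $B_\xi$ is strongly discrete.
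\end{proof}

\begin{prop}\label{P:models}
$\Delta^+$ holds if $\dd=\om_1$, and holds in every extension obtained by adding uncountably many Cohen reals.
\end{prop}
\begin{proof}
If $\dd=\om_1$, then nabla products of compact spaces of weight at most $\om_1$ are $\om_1$-metrizable, and so monotonically normal \cite{W84}. Proposition~\ref{P:MN} applies.

A Cohen extension has an increasing sequence $(M_\xi)_{\xi<\om_1}$ of intermediate models which together contain every real, and such that there is a Cohen real $f_\xi\in\om^\om$ over each $M_\xi$. Let $Y$ be a countable successor ordinal. In the ground model fix finite clopen partitions $\mathcal P_k$ of $Y$, each refining the last, which separate points. Let $B_\xi$ consist of the points of $\nabla Y^\om$ having a representative in $M_\xi$. The distinct sets $\nabla_nQ_n$, where $Q_n\in\mathcal P_{f_\xi(n)}$, form an open partition of $\nabla Y^\om$. If $y,z\in M_\xi$ differ infinitely often, then by genericity $\mathcal P_{f_\xi(n)}$ separates $y(n)$ from $z(n)$ for infinitely many $n$. So each piece of the partition contains at most one point of $B_\xi$.
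\end{proof}

\subsection{Paracompactness}

\begin{thr}\label{T:pos}
If $\Delta^+$ holds then every box product of compact scattered spaces is paracompact.
\end{thr}
\begin{proof}
By (N1) it is enough to show that $\nabla$, as in Section~\ref{S:approx}, is paracompact. Given an open cover, choose for every $p$ a clopen box $V(p)$ containing $p$ and contained in a member of the cover. We work with $V$-approximations. For each algebra $\A$ let $(B^\A_\xi)_{\xi<\om_1}$ witness $\Delta^+$ for $Z_\A$, and let clopen sets $S^\A_\xi(z)$ witness that $B^\A_\xi$ is strongly discrete.

Fix $h,\xi<\om_1$. Let $\Sigma$ be the set of all $p$ such that $p^h=p$ and $\pi^p_\alpha(p)\in B_\xi^{\A_\alpha(p)}$ for every $\alpha\le h$. For $p\in\Sigma$ define
\[
R(p)=V(p)\cap\bigcap_{\alpha\le h}(\pi^p_\alpha)^{-1}\,S_\xi^{\A_\alpha(p)}\big(\pi^p_\alpha(p)\big).
\]
This set is clopen, as $\nabla$ is a $P$-space. Let $\mathcal R_{h,\xi}=\{R(p):p\in\Sigma\}$.

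We check that $\mathcal R_{h,\xi}$ is discrete. Take any $x$. By recursion on $\alpha\le h$ we find a neighborhood $O_\alpha$ of $x$ such that all $p$ with $R(p)\cap O_\alpha\ne\emptyset$ have the same algebra $\A_\alpha(p)$ and the same value $\pi^p_\alpha(p)$. Let $O=\bigcap_{\beta<\alpha}O_\beta$. By Lemma~\ref{L:approx}(2) there is an algebra $\A$ equal to $\A_\alpha(p)$ whenever $R(p)$ meets $O$. Pick a neighborhood $W$ of $\pi_\A(x)$ meeting $S^\A_\xi(z)$ for at most one $z$, and put $O_\alpha=O\cap\pi_\A^{-1}W$. Finally, $p=p^h$ is determined by $\A_h(p)$ and $\pi^p_h(p)$, so $O_h$ meets at most one $R(p)$.

Next, these families cover $\nabla$. Given $x$, Lemma~\ref{L:approx}(1) provides $h$ with $x\in V(p)$, where $p=x^h$. For $\xi$ large enough, Lemma~\ref{L:approx}(3) shows that $p\in\Sigma$ and $x\in R(p)$.

List the families $\mathcal R_{h,\xi}$ in type $\om_1$. The union of the members of countably many of them is clopen. Remove from each member of each family everything covered by the earlier families. The result is a refinement of the given cover by disjoint open sets.
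\end{proof}

Much less than $\Delta^+$ is needed when separable subspaces of the factors are countable. For ordinals and for the spaces $A(\kappa)$, compare \cite{W77,YW,R14}.

\begin{thr}\label{T:mono}
Suppose $\nabla Y^\om$ is paracompact for all countable compact $Y$, as it is if $\bb=\dd$ or $\dd=\cc$. Let each $X_n$ be a compact scattered space in which countable sets have countable closure. Then $\square_nX_n$ is paracompact.
\end{thr}
\begin{proof}
Again we may deal with $\nabla=\nabla X^\om$. Let $\mathcal U$ be a cover of $\nabla$ by clopen boxes. For an algebra $\A$, let $C_\A$ be the closure of the set of maxima of $\A$-classes. It is countable, so some algebra $\A'\supseteq\A$ separates its points. Then $\pi_{\A'}$ embeds $\nabla (C_\A)^\om$ as a closed subspace of $Z_{\A'}$. In a paracompact $P$-space every open cover has a disjoint open refinement. So there is an open partition of $Z_{\A'}$ such that, for each piece $P$, the set $\pi_{\A'}^{-1}P\cap\nabla (C_\A)^\om$ is contained in some $U_P\in\mathcal U$. Fix these choices for every $\A$.

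Given $x$, define algebras $\A_\alpha$, starting from $\{\emptyset,X\}$ and taking unions at limits. Let $P_\alpha$ be the piece, in the partition chosen for $\A_\alpha$, which contains $\pi_{\A'_\alpha}(x)$. Let $\A_{\alpha+1}$ be generated by $\A'_\alpha$ and the sides of $U_{P_\alpha}$. For $\alpha$ as in Lemma~\ref{L:stab}, the point $x^{\A_\alpha}$ lies in $\nabla (C_{\A_\alpha})^\om$ and projects into $P_\alpha$. So it is in $U_{P_\alpha}$, and hence $x$ is too.

Let $h$ be least with $x\in U_{P_h}$. The points which produce the same $h$ and the same sequence $(P_\alpha)_{\alpha\le h}$ as $x$ make up the open set
\[
\Big(U_{P_h}\setminus\bigcup_{\alpha<h}U_{P_\alpha}\Big)\cap\bigcap_{\alpha\le h}\pi_{\A'_\alpha}^{-1}P_\alpha .
\]
These sets partition $\nabla$ and refine $\mathcal U$.
\end{proof}

\subsection{Property \texorpdfstring{$D$}{D}}

A space is a \emph{$D$-space} if for each neighbornet $U$ there is a closed discrete $D$ such that $U(D)=\bigcup_{p\in D}U(p)$ is the whole space. For compact factors, the box product is a $D$-space if and only if the nabla product is \cite[Section~2.1]{BG2}.

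\begin{thr}\label{T:D}
If $\bb=\dd$ or $\dd=\cc$, then every box product of compact scattered spaces is a $D$-space.
\end{thr}
\begin{proof}
Each $Z_\A$ is the union of an increasing sequence $(B^\A_\xi)_{\xi<\dd}$ of closed discrete sets. If $\dd=\cc$, take initial segments of an enumeration and use (N2). If $\bb=\dd$, take a scale $(f_\xi)_{\xi<\dd}$, list $Y_\A=\{y_i:i\in\om\}$, and let $B^\A_\xi=\nabla_n\{y_i:i\le f_\xi(n)\}$.

Let $U$ be a neighbornet on $\nabla$. We may suppose its values are clopen boxes. We define disjoint sets $D_\xi$, for $\xi<\dd$, and a growing partial function $u$. At stage $\xi$ the domain of $u$ is $C_\xi=U(\bigcup_{\eta<\xi}D_\eta)$, and approximations are computed from $V=U\circ u$. Note that extending $u$ does not alter approximations already defined. Let $D_\xi$ consist of all $p\notin C_\xi$ for which there is $\beta<\om_1$ such that
\begin{equation}\label{E:D}
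p^\alpha\in C_\xi\text{ for }\alpha<\beta,\qquad p^\beta=p,\qquad \pi^p_\alpha(p)\in B_\xi^{\A_\alpha(p)}\text{ for }\alpha\le\beta .
\end{equation}
For $y\in U(D_\xi)\setminus C_\xi$ choose $u(y)\in D_\xi$ with $y\in U(u(y))$. At the end let $D=\bigcup_\xi D_\xi$.

Suppose $x\notin U(D)$. By Lemma~\ref{L:approx}(1) there is a first $\beta$ such that $p=x^\beta$ is not in $U(D)$. Since $\dd$ has uncountable cofinality, Lemma~\ref{L:approx}(3) shows that (\ref{E:D}) holds for large $\xi$. So $p\in D$, which is absurd. Hence $U(D)=\nabla$.

Now take any $x$, an $h$ with $x\in V(x^h)$, and the $\xi$ with $u(x^h)\in D_\xi$. For $\alpha\le h$ pick a neighborhood $W_\alpha$ of $\pi^x_\alpha(x)$ containing no other point of $B_\xi^{\A_\alpha(x)}$. Let $O=V(x^h)\cap\bigcap_{\alpha\le h}(\pi^x_\alpha)^{-1}W_\alpha$. Suppose $p\in O\cap D_\eta$, with witness $\beta$. As $O\sub C_{\xi+1}$ we have $\eta\le\xi$. By induction, using (\ref{E:D}) and Lemma~\ref{L:approx}(2), $\A_\alpha(p)=\A_\alpha(x)$ and $\pi^x_\alpha(p)=\pi^x_\alpha(x)$ for all $\alpha\le\min(\beta,h)$. If $h<\beta$ then $x^h=p^h\in C_\eta$, giving $\xi<\eta$, a contradiction. So $\beta\le h$ and $p=x^\beta$. Thus $D$ is locally countable in the $P$-space $\nabla$, and so is closed and discrete.
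\end{proof}

\section{The Principle \texorpdfstring{$\Gamma$}{Gamma}}\label{S:Gamma}

\subsection{Chains and Strategies}

Let $\Omega_n=\{t\in2^{<\om}:|t|\ge n\}\cup\{\infty\}$ and $\Omega=\prod_n\Omega_n$. As in \cite{BG}, think of $x\in\Omega$ as a partial function, with domain $\{n:x(n)\ne\infty\}$. Write $x\sub^*y$ if $y(n)=x(n)$ for all but finitely many $n$ in the domain of $x$. A \emph{finite modification} of $x$ is a member of $\Omega$ eventually equal to $x$.

A \emph{restraint} for $x$ is a product $P=\prod_nP(n)\sub\Omega$ containing $x$, with $P(n)=\{x(n)\}$ for all $n$ in the domain of $x$. Write $y\in^*P$ if $y(n)\in P(n)$ for all but finitely many $n$. A \emph{chain} is a sequence $c=(x_\beta,P_\beta)_{\beta<\alpha}$ in which each $x_\beta$ has co-infinite domain, $P_\beta$ is a restraint for $x_\beta$, and $x_\gamma\in^*P_\beta$ whenever $\beta<\gamma<\alpha$. In particular $x_\beta\sub^*x_\gamma$.

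For $s\in\prod_{n<m}\Omega_n$ and finite $u\sub\alpha$, define the \emph{cell}
\[
[s,u]=\{x\in\Omega: x\rest m=s,\text{ and }x(n)\in P_\beta(n)\text{ for all }n\ge m\text{ and }\beta\in u\}.
\]
The cells are a base for a topology on $\Omega$, and we call the resulting space $\Omega^c$. For countable $c$ this space is Polish, because it arises from the product of the discrete spaces $\Omega_n$ by making countably many closed sets open.

\begin{lemma}\label{L:cells}
Let $c$ be a countable chain.

(1) A non-empty cell $[s,u]$ contains a finite modification of $x_\gamma$ whenever $u\sub\gamma+1$. If $u$ is empty it contains a finite modification of every point.

(2) The points $x$ which have co-infinite domain, and satisfy $x\in^*P_\beta$ for all $\beta$, form a dense $G_\delta$ subset of $\Omega^c$.
\end{lemma}
\begin{proof}
For (1), follow a point of the cell for long enough, and then switch to the given point. For (2), each set $\{x:x\in^*P_\beta\}$ is a union of cells, and the set of points with co-infinite domain is a $G_\delta$. All these sets are dense by (1).
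\end{proof}

A \emph{strategy} is a function $\sigma$ which, given a countable chain $c$ and a dense $G_\delta$ subset $D$ of $\Omega^c$, returns a pair $(x,P)$ which continues $c$ to a longer chain and has $x\in D$. We regard $D$ as presented by a sequence of sets of pairs $(s,u)$. So the arguments and values of $\sigma$ are hereditarily countable, and the conditions on them are absolute. A chain \emph{follows} $\sigma$ if each of its terms is $\sigma(c,D)$, where $c$ is the preceding part of the chain and $D$ is some dense $G_\delta$ in $\Omega^c$. By Lemma~\ref{L:cells}(2), to specify a strategy it is enough to define it on the chains that follow it.

\begin{de}
$\Gamma$ asserts that every strategy is followed by a chain $(x_\alpha,P_\alpha)_{\alpha<\om_1}$ for which some point of $\Omega$ lies in $P_\alpha$ for uncountably many $\alpha$.
\end{de}

It is enough that $P_\alpha\cap P_\beta\ne\emptyset$ for all $\alpha,\beta$ in an uncountable set $A$. Indeed, the union of the partial functions $x_\alpha$, for $\alpha\in A$, is then a partial function, and it lies in each of these restraints.

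\subsection{Consistency of \texorpdfstring{$\Gamma$}{Gamma}}

The next lemma resembles the construction of a destructible gap from $\diamondsuit$. Applying $\PFA$ to a countably closed forcing followed by a ccc one is a standard technique, see \cite{Ba}.

\begin{lemma}\label{L:diamond}
Assume $\diamondsuit$. Every strategy $\sigma$ is followed by a chain $(x_\alpha,P_\alpha)_{\alpha<\om_1}$ such that some ccc poset of size $\om_1$ adds an uncountable $A\sub\om_1$ with $P_\alpha\cap P_\beta\ne\emptyset$ for all $\alpha,\beta\in A$.
\end{lemma}
\begin{proof}
Let $E_\delta\sub[\delta]^{<\om}$, for $\delta<\om_1$, be a $\diamondsuit$-sequence for subsets of $[\om_1]^{<\om}$. For finite $q$ write $P_q$ for the cell $[\emptyset,q]=\bigcap_{\alpha\in q}P_\alpha$. Once the first $\delta$ terms of the chain are known, let $\tau_\delta$ be the topology they give. Put
\[
O_\delta=\bigcup_{q\in E_\delta}P_q,\qquad D_\delta=O_\delta\cup(\Omega\setminus\mathrm{cl}_{\tau_\delta}O_\delta).
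\]
Then $D_\delta$ is dense and open in $\tau_\delta$. We build the chain so that
\begin{equation}\label{E:promise}
\text{every finite modification of $x_\alpha$ is in $D_\delta$, whenever $\delta\le\alpha$.}
\end{equation}

Suppose we have reached stage $\alpha$, and $\delta\le\alpha$. Then $D_\delta$ is $\tau_\alpha$-open, and we claim it is $\tau_\alpha$-dense. Take a non-empty cell $[s,u]$ with $u\sub\alpha$. If $u\sub\delta$ then the cell is $\tau_\delta$-open, and so meets $D_\delta$. Otherwise $\gamma=\max u\ge\delta$. The cell contains a finite modification of $x_\gamma$, and this is in $D_\delta$ by (\ref{E:promise}).

For $s\in\prod_{n<m}\Omega_n$, let $\varphi_s:\Omega\to\Omega$ overwrite the first $m$ coordinates with $s$. Looking at cells $[s',u]$ with $|s'|\ge m$ shows that $\varphi_s$ is continuous and open for $\tau_\alpha$. So the intersection, $D$, of the sets $\varphi_s^{-1}D_\delta$, over all $s$ and all $\delta\le\alpha$, is a dense $G_\delta$. Let $(x_\alpha,P_\alpha)$ be the response of $\sigma$ to $D$. This maintains (\ref{E:promise}).

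Let $\mathbb Q=\{q\in[\om_1]^{<\om}:P_q\ne\emptyset\}$, ordered by reverse inclusion. Let $E$ be an antichain in $\mathbb Q$. For club many $\delta$, any cell $[s,u]$ with $u\sub\delta$ which meets $P_q$ for some $q\in E$ does so for some $q\in E\cap[\delta]^{<\om}$. Pick such a $\delta$ with $E\cap[\delta]^{<\om}=E_\delta$.

Suppose $q\in E\setminus E_\delta$. Then $\gamma=\max q\ge\delta$, and $P_q$ contains a finite modification $y$ of $x_\gamma$. Each $\tau_\delta$-cell around $y$ meets $P_q$, and therefore meets $O_\delta$. So $y\in\mathrm{cl}_{\tau_\delta}O_\delta$, and by (\ref{E:promise}) we get $y\in O_\delta$. Thus $q$ is compatible with a member of $E_\delta$, which is impossible. Hence $E=E_\delta$, and $\mathbb Q$ is ccc.

As $\mathbb Q$ is ccc and contains every singleton, some condition forces that uncountably many singletons are in the generic filter. The part of $\mathbb Q$ below that condition is as required.
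\end{proof}

\begin{thr}\label{T:Gamma}
(1) $\PFA$ implies $\Gamma$.

(2) Some ccc extension of $L$ satisfies $\Gamma+\MA+\cc=\om_2$.
\end{thr}
\begin{proof}
(1) Let $\sigma$ be a strategy. Add a subset of $\om_1$ with countable conditions. This forces $\diamondsuit$ and adds no reals, so $\sigma$ is still a strategy. Follow this by the poset of Lemma~\ref{L:diamond}. The two-step iteration is proper. For each $\alpha<\om_1$, densely many conditions decide the first $\alpha$ terms of the chain, along with the sets $D$ which produced them, and also force some specific $\beta>\alpha$ into $A$. A filter meeting these $\om_1$ dense sets yields a chain following $\sigma$ in which uncountably many restraints meet pairwise.

(2) Let $S=\{\xi<\om_2:\mathrm{cf}\,\xi=\om_1\}$, and fix a $\diamondsuit(S)$-sequence in $L$. Iterate ccc posets of size at most $\om_1$, with finite supports, for $\om_2$ steps. At stages outside $S$ do the usual bookkeeping for $\MA+\cc=\om_2$. Each proper initial part of the iteration is ccc with a dense set of size at most $\om_1$. So $\diamondsuit$ holds in each intermediate model $M_\xi$, since we can guess nice names.

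Enumerate conditions, and nice names for reals, as the iteration proceeds. A strategy is coded by a set of reals, so a name for one is coded by a subset of $\om_2$. At $\xi\in S$, if the $\xi$th term of the $\diamondsuit(S)$-sequence codes a name for a strategy of $M_\xi$, force with the poset which Lemma~\ref{L:diamond} gives for that strategy.

Let $\sigma$ be a strategy in the final model, with a name coded by $K\sub\om_2$. For $\xi\in S$ every real of $M_\xi$ appears at an earlier stage. So, closing off, for all $\xi\in S$ in some club, $K\cap\xi$ codes a name for the restriction of $\sigma$ to $M_\xi$, and this restriction is a strategy of $M_\xi$. At one such $\xi$ the set $K\cap\xi$ is guessed. Then $M_{\xi+1}$ contains a chain and a point witnessing $\Gamma$ for $\sigma$, and they remain witnesses in the final model.
\end{proof}

\section{Box Products Which Are Not Normal}\label{S:neg}

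Following \cite{BG}, we use (N3) to bring in an extra factor $L(\kappa)$. There this produces failures of hereditary normality. To get failures of normality we must keep all the subspaces involved closed.

\subsection{A Scattered Compactum}

We build a space on $(2^{<\om}\times2^\om)\cup2^{<\om}\cup2^\om$. For $t\in2^{<\om}$ and $r\in2^\om$ let
\[
E_t=\{t\}\cup(\{t\}\times2^\om),\qquad W_r=\{r\}\cup\bigcup_{t\subset r}\big(E_t\setminus\{(t,r)\}\big).
\]
The pairs $(t,r)$ are isolated. Basic neighborhoods of $t$ are the cofinite subsets of $E_t$ containing $t$. Basic neighborhoods of $r$ are obtained by removing finitely many of the sets $E_t$ from $W_r$. This is a locally compact Hausdorff space in which every $E_t$ and $W_r$ is compact and open.

Let $X$ be its one-point compactification, with new point $\infty$. Then $X$ is scattered, with four Cantor--Bendixson levels. Its set of non-isolated points, $X'=2^{<\om}\cup2^\om\cup\{\infty\}$, is the compactified Cantor tree. Observe that $\Omega\sub(X')^\om$.

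For $w\in\nabla(X')^\om$ let
\[
\Lambda(w)=\{r\in2^\om:w(n)\in W_r\text{ for infinitely many }n\}.
\]
Fix a well-order of $2^\om$. If $\Lambda(w)\ne2^\om$, let $\lambda(w)$ be the first point not in $\Lambda(w)$. For $x\in\Omega$ the set $\Lambda(x)$ has measure zero, by the Borel--Cantelli lemma, and so $\lambda(x)$ is defined.

\begin{lemma}\label{L:lambda}
The domain of $\lambda$ is closed in $\nabla X^\om$, and $\lambda$ is locally constant on it.
\end{lemma}
\begin{proof}
We work in the closed subspace $\nabla(X')^\om$. Given $w$, let $V_n$ be $\{t\}$ if $w(n)=t\in2^{<\om}$, be $W_r\cap X'$ if $w(n)=r\in2^\om$, and be $X'$ otherwise. For any $r$, if $w(n)\in W_r$ then $V_n\sub W_r$. So $\Lambda(v)\supseteq\Lambda(w)$ for all $v$ in $\nabla_nV_n$. In particular the set where $\Lambda=2^\om$ is open. If $\lambda(w)=r$, replace $V_n$ by $V_n\setminus W_r$ for the cofinitely many $n$ with $w(n)\notin W_r$. On the resulting neighborhood of $w$ we have $\lambda=r$.
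\end{proof}

\begin{thr}\label{T:scat}
If $\Gamma$ holds then $\square X^\om$ is not normal.
\end{thr}
\begin{proof}
Each $E_t$ is a copy of $A(\cc)$. So by (N1) and (N3) it suffices to show that $\nabla X^\om\times L(\cc)$ is not normal. Take $L(\cc)=2^\om\cup\{*\}$. By Lemma~\ref{L:lambda} the graph, $H$, of $\lambda$ is closed in this product. It is disjoint from the closed set $\nabla X^\om\times\{*\}$. Let $U$ be any open set containing $H$. We find $z$ with $(z,*)\in\overline U$.

For each $x\in\Omega$ pick a neighborhood $N_x=\nabla_nN_x(n)$ of $x$, with $x(n)\in N_x(n)$ for all $n$, such that $N_x\times\{\lambda(x)\}\sub U$. When $x(n)=\infty$ we may suppose that
\[
N_x(n)=X\setminus\Big(\bigcup_{|t|\le m_x(n)}E_t\ \cup\bigcup_{r\in F_x(n)}W_r\Big),
\]
where $F_x(n)\sub2^\om$ is finite and its members have distinct restrictions to $m_x(n)$. For these $n$ let $P_x(n)$ consist of $\infty$ and all $t\in\Omega_n$ of length greater than $m_x(n)$ which lie on no branch from $F_x(n)\cap\Lambda(x)$. This determines a restraint $P_x$ for $x$. Let $G_x$ be the countable set consisting of $\lambda(x)$ and the members of all the $F_x(n)$.

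\smallskip
\noindent\textbf{Claim.} Let $c=(x_\beta,P_{x_\beta})_{\beta<\alpha}$ be a countable chain, and $r\in2^\om$. Then the $G_\delta$ set $\{x:r\in\Lambda(x)\}$ is dense in $\Omega^c$.

\smallskip
By Baire's theorem it is enough, given $m$ and a non-empty cell $[s,u]$, to find $x$ in the cell and $n>m$ with $x(n)\subset r$. By Lemma~\ref{L:cells}(1) the cell contains a point $y$ with co-infinite domain. If $r\in\Lambda(y)$ then $x=y$ will do. If not, then $r\notin\Lambda(x_\beta)$ for each $\beta\in u$, since $x_\beta\sub^*y$. Pick $n>\max(m,|s|)$ with $y(n)=\infty$. For $\beta\in u$ we have $\infty\in P_{x_\beta}(n)$, so $x_\beta(n)=\infty$, and so $r\rest j\in P_{x_\beta}(n)$ for all large $j$. Changing $y(n)$ to $r\rest j$, for a large $j$, proves the Claim.

\smallskip
So there is a strategy which answers such a chain, and a set $D$, with a pair $(x,P_x)$ for which $\Lambda(x)\supseteq\bigcup_{\beta<\alpha}G_{x_\beta}$. By $\Gamma$ we get a chain $(x_\alpha,P_{x_\alpha})_{\alpha<\om_1}$ following it, an uncountable $A\sub\om_1$, and a point $z$ lying in $P_{x_\alpha}$ for all $\alpha\in A$. The sets $\Lambda(x_\alpha)$ increase. The points $\lambda(x_\alpha)$ are distinct, because $\lambda(x_\beta)\in\Lambda(x_\alpha)$ for $\beta<\alpha$. Hence, to see that $(z,*)\in\overline U$, we need only show that each neighborhood of $z$ meets $N_{x_\alpha}$ for all large $\alpha$ in $A$.

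Let $V_n$ be a neighborhood of $z(n)$, for each $n$. There is a countable $C\sub2^\om$ such that $(z(n),r)\in V_n$ whenever $z(n)\ne\infty$ and $r\notin C$. The sets $C\cap\Lambda(x_\alpha)$ are constant from some $\alpha_0$ on. Take $\alpha\ge\alpha_0$ in $A$, and write $x=x_\alpha$. Then
\begin{equation}\label{E:absorb}
C\cap G_x\sub C\cap\Lambda(x_{\alpha+1})\sub\Lambda(x).
\end{equation}

We show that $V_n$ meets $N_x(n)$ for every $n$. This is clear if $z(n)=x(n)$. Otherwise $x(n)=\infty$ and $z(n)$ is some $t\in P_x(n)$, of length greater than $m_x(n)$. If $t$ lies on no branch from $F_x(n)$, then $t\in V_n\cap N_x(n)$. If it does, then it lies on exactly one, say $r$. By the definition of $P_x(n)$ we have $r\notin\Lambda(x)$, so $r\notin C$ by (\ref{E:absorb}). Thus $(t,r)\in V_n$. But $(t,r)$ was left out of $W_r$, and is not in $W_{r'}$ for any other $r'\in F_x(n)$. So $(t,r)\in N_x(n)$, as required.
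\end{proof}

By Theorem~\ref{T:mono}, under $\MA$ any scattered example must, like this one, contain a countable set with uncountable closure.

\begin{coro}
The statement `every box product of compact scattered spaces is paracompact' is independent of $\ZFC+\neg\CH+\bb=\dd$, and of $\ZFC+\neg\CH+\dd=\cc$. The same is true with `normal' in place of `paracompact'.
\end{coro}
\begin{proof}
By Proposition~\ref{P:models} and Theorem~\ref{T:pos}, the statement holds after adding $\om_2$ random reals to a model of $\CH$, where $\dd=\om_1$, and after adding $\om_2$ Cohen reals, where $\dd=\cc$. In the model of Theorem~\ref{T:Gamma}(2) we have $\bb=\dd=\cc=\om_2$, and Theorem~\ref{T:scat} applies.
\end{proof}

\subsection{The Cantor Cube of Weight \texorpdfstring{$\om_1$}{omega1}}

The last part of the next proof adapts Morita's analysis of products with a metrizable factor \cite{Mo}. Compare also Vaughan \cite{Va}.

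\begin{thr}\label{T:cube}
If $\Gamma$ and $\MA+\neg\CH$ hold, then $\square(2^{\om_1})^\om$ is not normal.
\end{thr}
\begin{proof}
View each $\Omega_n$ as a copy of $\om+1$, with limit point $\infty$, and let $Z=\nabla_n\Omega_n$. Call a restraint $P$ \emph{open} if every $P(n)$ is open, and write $\nabla P$ for $\nabla_nP(n)$. As $P$ runs over the open restraints for $x$, the sets $\nabla P$ form a clopen base at $x$ in $Z$. They are convex: if $x\sub^*y\sub^*z$ and $z\in\nabla P$, then $y\in\nabla P$.

Let $B$ be the set of functions from $\om_1$ to $\cc$, with basic open sets determined by countable initial segments. Since $2^{\om_1}\cong(2^\om)^{\om_1}$, we have $B\cong(2^{\om_1})_\delta$. Also $\om+1$ and $A(\om_1)$ embed in $2^{\om_1}$. By (N1) and (N3) it suffices to show that $B\times Z\times L(\om_1)$ is not normal.

\smallskip
\noindent\textbf{A closed subset of $Z$.}
List as $(c_\eta,D_\eta)$, for $\eta<\cc$, all pairs consisting of a countable chain $c$ with open restraints and a dense $G_\delta$ in $\Omega^c$. Choose $y_\eta\in D_\eta$ by recursion, lying in the set of Lemma~\ref{L:cells}(2) for $c_\eta$, so that:
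\begin{itemize}
\item[(i)] $y_\eta$ has infinite domain, and differs in $Z$ from every point of $c_\eta$ and from every earlier $y_\zeta$;
\item[(ii)] if $\zeta<\eta$ and $y_\zeta\sub^*y_\eta$, then $y_\zeta\sub^*x$ for some point $x$ of $c_\eta$.
\end{itemize}
To see that this is possible, note first that $\Omega^{c_\eta}$ has no isolated points. Indeed each non-empty cell contains a point with co-infinite domain, and a late value $\infty$ of that point can be changed without leaving the cell. So (i) excludes fewer than $\cc$ points, each nowhere dense. Next, if $y_\zeta\not\sub^*x$ for every point $x$ of $c_\eta$, then $\{y:y_\zeta\not\sub^*y\}$ is a $G_\delta$, and is dense by Lemma~\ref{L:cells}(1). By $\MA$, fewer than $\cc$ dense $G_\delta$ subsets of a Polish space have a common point.

Since $\dd=\cc$, by (N2) there is an open restraint $Q_\eta$ for $y_\eta$ such that $N_\eta=\nabla Q_\eta$ contains no $y_\zeta$ with $\zeta<\eta$. Let
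\[
F=\{y\in Z:y\in N_\eta\text{ for only countably many }\eta\}.
\]
As $\bb>\om_1$, the intersection of any $\om_1$ of the $N_\eta$ is open, so $F$ is closed. We claim that
\begin{equation}\label{E:F}
\text{if all points of $c_\eta$ are in $F$, then $y_\eta\in F$.}
\end{equation}
For suppose $y_\eta\in N_\zeta$ and $\zeta\ne\eta$. Then $\zeta<\eta$ and $y_\zeta\sub^*y_\eta$. By (ii), $y_\zeta\sub^*x\sub^*y_\eta$ for some point $x$ of $c_\eta$, and by convexity $x\in N_\zeta$. This leaves only countably many possibilities for $\zeta$.

\smallskip
\noindent\textbf{Two closed sets which cannot be separated.}
For $\alpha<\om_1$ let
\[
H_\alpha=\Big\{(b,y)\in B\times Z: b\rest\alpha\text{ is injective and }y\in F\cap\bigcap_{\beta<\alpha}N_{b(\beta)}\Big\}.
\]
These sets are closed and decreasing, and by the definition of $F$ their intersection is empty. So $H=\bigcup_\alpha H_\alpha\times\{\alpha\}$ is closed in $B\times Z\times L(\om_1)$. It is disjoint from $B\times Z\times\{*\}$. Let $U$ be an open set containing $H$. For each countable sequence $e:\alpha\to\cc$ fix an extension $b_e\in B$.

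We define a strategy. It will ensure that a chain $c=(x_\beta,P_\beta)_{\beta<\alpha}$ following it has open restraints, with $x_\beta=y_{e(\beta)}\in F$ and $P_\beta\sub Q_{e(\beta)}$ for a unique, injective, $e:\alpha\to\cc$. Given such a $c$, and $D$, take $\eta$ with $(c,D)=(c_\eta,D_\eta)$. By (i), $\eta$ is not a value of $e$. By (\ref{E:F}), $y_\eta\in F$, and $y_\eta\in\nabla P_\beta\sub N_{e(\beta)}$ for all $\beta<\alpha$. Hence $(b_e,y_\eta,\alpha)\in H$. The strategy returns $(y_\eta,P)$, where $P\sub Q_\eta$ is an open restraint for $y_\eta$ such that $\{b_e\}\times\nabla P\times\{\alpha\}\sub U$.

Apply $\Gamma$ to get a chain, with points $y_{b(\alpha)}$ for some $b\in B$, and a point $z$ in uncountably many of its restraints. Then $(b_{b\rest\alpha},z,\alpha)\in U$ for uncountably many $\alpha$. Every neighborhood of $(b,z,*)$ contains all but countably many of these points. So $\overline U$ meets $B\times Z\times\{*\}$.
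\end{proof}

Since $\PFA$ implies $\MA+\neg\CH$, Theorems~\ref{T:Gamma}, \ref{T:scat} and~\ref{T:cube} combine to give:

\begin{coro}
Under $\PFA$, and in a ccc extension of $L$ satisfying $\MA$, neither $\square X^\om$ nor $\square(2^{\om_1})^\om$ is normal. So $\MA$ cannot replace $\CH$ in Kunen's theorem, either for scattered factors or for factors of weight $\om_1$.
\end{coro}

\section{Open Problems}

Our counterexamples live in particular models of Martin's Axiom. We do not know what happens in the others.

\begin{ques}
Does $\MA+\neg\CH$ alone imply that $\square(2^{\om_1})^\om$, or some box product of compact scattered spaces, is not normal?
\end{ques}

The space of Theorem~\ref{T:scat} has weight $\cc$, and it is natural to ask for one example doing the work of both.

\begin{ques}
Under $\PFA$, is there a compact scattered space of weight $\om_1$ whose box power is not normal?
\end{ques}

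Theorem~\ref{T:D} leaves open the $\ZFC$ part of Question~1 of \cite{BG2}. Finally, we would like to know whether our sufficient condition for paracompactness is exact.

\begin{ques}
If all box products of compact scattered spaces are paracompact, must $\nabla(\om_1+1)^\om$ be monotonically normal?
\end{ques}

\end{document}
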